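\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{de}{Definition}
\newtheorem{pr}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\bf ON THE EXCEPTIONAL VALUES OF $Q$\\ FOR CUBIC LATTICE POTTS ALGEBRAS}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the values of $Q$ at which the Potts Diagram algebra $D_G(Q)$ is not semisimple. Let $G$ be a 2-connected graph, other than a cycle, with $n$ nodes and maximum degree $\Delta$. In the region $|Q|\ge 11.25\,\Delta$ of the complex plane, we prove that these values are exactly the positive integers not exceeding $2n-4$, and we determine the algebra up to Morita equivalence. The region does not depend on $n$, and the constant cannot be lowered below $2$. For cubic lattices of all sizes, the non-integer exceptional values are algebraic integers of modulus less than $43$, and their closure contains $[0,8]$.
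\end{abstract}

\section{Introduction}

The algebras behind the $Q$-state Potts model show two well known patterns of degeneration. In two dimensions the Temperley--Lieb algebras \cite{TL} fail to be semisimple at the numbers $4\cos^2(\pi r)$ with $r$ rational, apart from $4$ itself \cite{Mbook}. These numbers are dense in $[0,4]$ and never leave it. In the mean field limit the Partition algebras fail at the non-negative integers and nowhere else \cite{MS2}. It is natural to ask which pattern belongs to three dimensions.

The algebra to examine is the Diagram algebra $D_G(Q)$ of a layer $G$ of the lattice \cite{MS1}. Dasmahapatra and Martin \cite{DM} classified its generic irreducible representations for a large class of graphs. By comparing growth rates of dimensions, they showed that each positive integer $Q$ is exceptional once the layer is large enough. They left the other exceptional values open, reporting that preliminary calculations had produced only rational ones. A later account \cite{AM} records a lack of progress on these algebras, and we know of no subsequent result locating the values. Jacobsen and Salas \cite{JS} have argued that integers replace the Beraha numbers in the study of non-planar partition function zeros. Semisimplicity has also been studied recently for the Kadar--Yu algebras \cite{AP,MM} and for towers with a Jones basic construction \cite{GW}. Those works use towers which are closed under localisation by an idempotent. The cubic lattice algebras do not have this property (see Proposition~\ref{corner}).

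We show that both patterns occur in three dimensions, and that far from the origin only the integer pattern survives. For a cubic lattice with $n\ge6$ nodes per layer, all of $0,1,\ldots,2n-4$ are exceptional. Every other exceptional value has modulus less than $43$, however large the layer. As the layer grows, irrational exceptional values fill $[0,8]$ densely.

The paper is arranged as follows. After the definitions, section 2.1 reduces semisimplicity to the existence of one idempotent. Section 2.2 contains the main step, the construction of this idempotent outside a disc whose radius depends only on the maximum degree of $G$. Section 2.3 deduces the main result, Theorem~\ref{main}, and looks inside the disc. Section 3 treats the cubic lattice, and section 4 says what remains open. The appendix exhibits a negative exceptional value.

\subsection{Basic definitions}

We work over $\C$. Let $G$ be a simple graph with node set $V=\{1,\ldots,n\}$ and bond set $E$. We write $A_l$ for the chain with $l$ nodes. Following \cite{DM}, we call $G$ {\em unsplitting} if it is 2-connected.

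A {\em diagram} $d$ is a set partition of the top nodes $1,\ldots,n$ and the bottom nodes $1',\ldots,n'$. Its number of parts is $|d|$. A part is {\em propagating} if it meets both rows. The Partition algebra $P_n=P_n(Q)$ has the diagrams as a basis. To form $dc$, place $d$ above $c$ and record the connectivity of the outer rows, with a factor $Q$ for each component confined to the middle row. Multiplication cannot increase the number of propagating parts. Exchanging the rows gives an anti-automorphism $*$.

Let $p_i$ be the diagram which differs from the identity by having singletons $\{i\}$ and $\{i'\}$. For a pair $e=\{i,j\}$, let $b_e=b_{ij}$ be the one which differs from the identity by having the part $\{i,j,i',j'\}$. Thus $b_{ij}d$ is $d$ with the parts of $i$ and $j$ merged. Similarly $p_id$ is $d$ with $i$ split off, unless $i$ is already a singleton, when $p_id=Qd$.

The {\em Diagram algebra} $D=D_G(Q)$ is generated by $1$, the $p_i$ ($i\in V$) and the $b_e$ ($e\in E$). It contains the transfer matrix of the Potts model with layers $G$. We call $Q$ {\em exceptional} for $G$ if $D_G(Q)$ is not semisimple.

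For $Q\ne0$ put $h_i=p_i/Q$. The $h_i$ are commuting idempotents, and so are the $b_e$. Also $h_i$ commutes with $b_e$ if $i\notin e$, while
\[
b_ep_ib_e=b_e,\qquad p_ib_ep_i=p_i\qquad(i\in e).
\]
Let $J$ be the span of the non-empty words in the $p_i$ and $b_e$. These words have fewer than $n$ propagating parts, so $J$ is an ideal and $D=\C1\oplus J$.

\begin{de}
A Jones--Wenzl idempotent of $D$ is an element $f\in1+J$ with $Jf=0$.
\end{de}

For a chain this is the idempotent of \cite{Jo,We}. In general $f^*\in1+J$ and $f^*J=0$, so $f=f^*f=f^*$. Hence $f$ is a central idempotent, and $D=\C f\oplus J$ as algebras. If $D$ is semisimple then $f$ exists: subtract the unit of $J$ from $1$.

We use three published results. In the first two, $m\ge2$.
\begin{itemize}
\item[(A)] $P_m(Q)$ is semisimple if and only if $Q\notin\{0,1,\ldots,2m-2\}$ \cite{MS2,M96}.
\item[(B)] Let $I_m\subset P_m$ be the ideal spanned by the diagrams which are not permutations. Up to powers of $Q$, each such diagram is a product of elements $p_i$ and $b_{ij}$, where all pairs $i\ne j$ are allowed \cite{East}.
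\item[(C)] To a walk $n=i_0,i_1,\ldots,i_r$ in $G$ attach the {\em walk permutation} $(i_r\,i_{r-1})\cdots(i_1\,i_0)$. The closed walks give a group $H=H_G$ of permutations of $\{1,\ldots,n-1\}$. Let $G$ be unsplitting and not a cycle. Then $H$ is the alternating group if $G$ is bipartite, and the symmetric group otherwise, with one exception. For one graph with seven nodes, $H$ is $PGL_2(5)$ acting on the projective line \cite{Wi}.
\end{itemize}
In (C) the bipartite case forces $n\ge5$, so $H$ is always 2-transitive.

\section{Structure of $D_G(Q)$}

\subsection{How to remove one node}

For a subgroup $H$ of the symmetric group on $m$ letters, put
\[
P_m^H(Q)=\C H\oplus I_m\subseteq P_m(Q).
\]
The next statement recasts the generic analysis of \cite{DM}, where the sliding of a hole was introduced, in a form valid for all $Q\ne0$.

\begin{pr}\label{corner}
Let $G$ be unsplitting and not a cycle, let $Q\ne0$, and put $h=h_n$. Then $J=DhD$ and $hDh\cong P_{n-1}^H(Q)$, where $H=H_G$.
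\end{pr}

\pf For a bond $ij$, direct multiplication gives
\begin{equation}\label{slide}
p_jb_{ij}h_i=(i\,j)\,h_i .
\end{equation}
Hence $h_j=\bigl((i\,j)h_i\bigr)\bigl((i\,j)h_j\bigr)$ lies in $Dh_iD$. So does $b_{ij}=b_{ij}p_ib_{ij}$. Since $G$ is connected, $J=DhD$.

Identify $hP_nh$ with $P_{n-1}$ by forgetting the singletons $n$ and $n'$. Since $\pi h=h_{\pi(n)}\pi$, equation (\ref{slide}) shows that $\pi h\in D$ for every walk permutation $\pi$. Thus $\C H\subseteq hDh$.

The graph $G-n$ has a bond $ij$, and $hDh$ contains $p_i$ and $b_{ij}$. Conjugating by the 2-transitive group $H$ gives all $p_k$ and $b_{kl}$ of $P_{n-1}$. By (B), $I_{n-1}\subseteq hDh$.

It remains to see that no other permutations occur. Multiply $h$ on the left by generators, one at a time. We claim that while $n-1$ propagating parts survive, the result is a multiple of $\pi h$ or of $b_{ij}\pi h$. Here $\pi$ is a walk permutation, $i=\pi(n)$ and $ij\in E$. Indeed, the only generators which preserve the propagating number of $\pi h$ are $p_i$ and the $b_{ij}$. For $b_{ij}\pi h$ they are $b_{ij}$, $p_i$ and $p_j$, and these give $b_{ij}\pi h$, $\pi h$ and $(i\,j)\pi h$. This proves the claim. A last multiplication by $h$ leaves a multiple of $\pi h$ with $\pi(n)=n$, so that $\pi\in H$.
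\done

\begin{pr}\label{crit}
Let $G$ be unsplitting and not a cycle.

\noindent i) If $Q\ne0$ and $D$ has a Jones--Wenzl idempotent, then $D$ is Morita equivalent to $\C\oplus P_{n-1}^H(Q)$.

\noindent ii) $D$ is semisimple if and only if $Q\notin\{0,1,\ldots,2n-4\}$ and $D$ has a Jones--Wenzl idempotent.
\end{pr}

\pf i) The summand $J$ of $D=\C f\oplus J$ is unital and equals $JhJ$. It is therefore Morita equivalent to $hJh=hDh$.

ii) If $Q=0$, then $p_1\cdots p_n$ generates a non-zero ideal of square zero. Let $Q\ne0$. The quotient of $P_m^H$ by $I_m$ is the semisimple algebra $\C H$. So the radical of $P_m^H$ equals the radical of $I_m$, whatever $H$ is. By (A), $P_{n-1}^H(Q)$ is semisimple exactly when $Q\notin\{0,\ldots,2n-4\}$. If $D$ is semisimple, then so is $hDh$, and $f$ exists. The converse follows from i).
\done

\subsection{On constructing the Jones--Wenzl idempotent}

In this subsection $G$ is any graph whose degrees are at most $\Delta$, where $\Delta\ge1$. Put $\beta=4\Delta$ and
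\begin{equation}\label{R}
R_\Delta=\beta\left(1+\frac{2\bigl((1+2/\beta)^\Delta-1\bigr)}{2-(1+1/\beta)^\Delta}\right).
\end{equation}
The bounds $(1+2/\beta)^\Delta<e^{1/2}$ and $(1+1/\beta)^\Delta<e^{1/4}$ give $R_\Delta<11.25\,\Delta$. Direct substitution gives $R_3<32$ and $R_4<43$.

We shall obtain $f$ as an alternating sum of words, written in commuting layers in the manner of Cartier and Foata \cite{CF}. General criteria for constructing a projection from projections at small angles may be found in \cite{DJ,Op}. Here we need an estimate which is independent of the number of generators. It comes from cancelling the terms which close a cycle. This idea goes back to Whitney \cite{Wh}, and cancellation of this kind underlies Sokal's bound on chromatic zeros \cite{So}. The extra difficulty here is that the cancellation must respect the constraints between successive layers.

For $S\subseteq V$, let $h_S=\prod_{i\in S}h_i$, and let $E(S)$ be the set of bonds with at least one end in $S$. For $F\subseteq E$, let $b_F=\prod_{e\in F}b_e$, and let $V(F)$ be the set of ends of bonds in $F$.

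\begin{de}
A state is a pair $(S,d)$, where $\emptyset\ne S\subseteq V$ and $d$ is a diagram in which every node of $S$ is a singleton. Put $\kappa=|Q|/\beta$. Give the vector space with the states as basis the weighted $\ell^1$ norm with
\[
\|(S,d)\|=\kappa^{|S|}\beta^{|d|}.
\]
Extend the symbol $(S,\cdot)$ linearly, and define an operator on this space by
\begin{equation}\label{T}
T(S,d)=\sum_{F\subseteq E(S)}\ \sum_{\emptyset\ne S'\subseteq V(F)}(-1)^{|F|+|S'|}\,(S',\,h_{S'}b_Fd).
\end{equation}
\end{de}

\begin{pr}\label{contract}
If $|Q|>R_\Delta$, then $\|T\|<1$.
\end{pr}

\pf Put
\[
g=1+2\bigl((1+2/\beta)^\Delta-1\bigr)+(\kappa-1)\bigl((1+1/\beta)^\Delta-1\bigr).
\]
The hypothesis implies $\kappa>1$ and $g<\kappa$. We shall prove that
\begin{equation}\label{goal}
\|T(S,d)\|\le g^{|S|}\beta^{|d|}
\end{equation}
for every state. Since $S\ne\emptyset$, this gives $\|T\|\le g/\kappa$.

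\medskip
{\em Step 1: separating the constraints.} Let $N$ be the set of nodes outside $S$ with a neighbour in $S$. In (\ref{T}) write $S'=B\cup C$, with $B\subseteq N$ and $C\subseteq S$. A node of $S$ lies in $V(F)$ exactly when it is not a singleton of $b_Fd$. So the constraint on $C$ depends only on the diagram $b_Fd$.

For a diagram $c$, define
\[
\Theta_B(c)=\sum_C(-1)^{|B|+|C|}\,(B\cup C,\,h_{B\cup C}\,c),
\]
where $C$ runs over the sets of non-singleton nodes of $c$ in $S$ such that $B\cup C\ne\emptyset$. Extending linearly, we have
\[
T(S,d)=\sum_{B\subseteq N}\Theta_B(y_B),\qquad
y_B=\sum_{\substack{F\subseteq E(S)\\ B\subseteq V(F)}}(-1)^{|F|}b_Fd .
\]

\medskip
{\em Step 2: cancellation.} In $y_B$, each $j\in B$ must be joined to a non-empty set of its neighbours in $S$. With $i$ and $k$ running over these neighbours, the sum over such sets is
\[
\prod_i(1-b_{ij})-1=-\sum_i b_{ij}\prod_{k<i}(1-b_{kj}).
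\]
Consequently
\begin{equation}\label{yB}
y_B=(-1)^{|B|}\sum_\omega\ \prod_{e\in U_\omega}(1-b_e)\;d_\omega,
\qquad d_\omega=\prod_{j\in B}b_{\omega(j)j}\;d .
\end{equation}
Here $\omega$ assigns to each $j\in B$ a neighbour $\omega(j)\in S$. The set $U_\omega$ consists of
\begin{itemize}
\item the bonds with both ends in $S$, which we call {\em inner};
\item the bonds from $S$ to $N\setminus B$;
\item the bonds $ij$ with $i\in S$, $j\in B$ and $i<\omega(j)$.
\end{itemize}

A term of (\ref{yB}) vanishes if some bond of $U_\omega$ has both ends in one part of $d_\omega$. Discard these terms. For a remaining pair $(B,\omega)$, the set $B$ consists precisely of those $j\in N$ which have a neighbour in $S$ within their own part of $d_\omega$. Moreover $\omega(j)$ is the least such neighbour. Hence {\em $d_\omega$ determines $(B,\omega)$}.

For each remaining pair, choose a minimal subset $F'$ of the bonds $\omega(j)j$ such that $b_{F'}d=d_\omega$. Then $|d_\omega|=|d|-|F'|$, and $F'$ determines $(B,\omega)$.

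Now apply the factors $1-b_e$ of (\ref{yB}) one at a time. Such a factor kills a diagram $c$ in which the ends of $e$ share a part. Otherwise it gives $c-b_ec$, with $|b_ec|=|c|-1$. The product therefore becomes a signed sum of diagrams $b_{F''}d_\omega$ over distinct subsets $F''\subseteq U_\omega$. Each of them has $|d_\omega|-|F''|$ parts. Note that $F'\cap F''=\emptyset$.

We have now written $T(S,d)$ as a sum of terms $\pm(S',h_{S'}c)$, indexed by distinct triples $(F',F'',C)$. With $F=F'\cup F''$, they satisfy
\[
c=b_Fd,\qquad |c|=|d|-|F|,\qquad S'=B\cup C,\qquad C\subseteq S\cap V(F).
\]

\medskip
{\em Step 3: the norm of a term.} Suppose that exactly $r$ parts of $c$ are contained in $S'$. Then $h_{S'}c$ is $Q^{r-|S'|}$ times a diagram with $|c|-r+|S'|$ parts. Since $\kappa\beta=|Q|$, the term has norm
\begin{equation}\label{term}
\kappa^r\beta^{|c|}=\beta^{|d|}\,\kappa^r\beta^{-|F|}.
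\end{equation}

\medskip
{\em Step 4: counting.} We encode each triple by data attached to the nodes of $S$.
\begin{itemize}
\item A bond of $F$ is {\em owned} by its end in $S$, or by its larger end if it is inner.
\item A bond is {\em marked} if it lies in $F'$, or if it is inner and its smaller end lies in $C$.
\item A node which owns at least one bond is {\em flagged} if it lies in $C$.
\end{itemize}
These data determine the triple. The set $F$ consists of the owned bonds, and $F'$ consists of the marked bonds which are not inner. Since $C\subseteq V(F)$, the set $C$ consists of the flagged nodes and the smaller ends of marked inner bonds.

Call a node {\em full} if it is flagged and all the bonds it owns are marked. We claim that every part $K\subseteq S'$ of $c$ contains a full node.

If $j\in K\cap B$ then $\omega(j)\in K$. So $K$ meets $S$. Let $i$ be the largest node of $K\cap S$. Then $i\in C$, so $i$ lies on a bond of $F$. Every bond $ij\in F$ has $j\in K$ and is therefore owned by $i$. In particular $i$ is flagged. If $j\in S$, then $j\in C$ and $ij$ is marked. If $j\in N$, then $j\in B$ and $\omega(j)\le i$. Thus $ij\notin U_\omega$, so $ij\in F'$ and it is again marked. This proves the claim.

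Hence $r$ is at most the number of full nodes. A node owning $s\ge1$ given bonds has $2^{s+1}$ choices of marks and flag, of which exactly one makes it full. As $\kappa>1$, summing (\ref{term}) over all possible data gives
\[
\|T(S,d)\|\le\beta^{|d|}\left(1+\sum_{s=1}^{\Delta}\binom{\Delta}{s}\beta^{-s}\bigl(2^{s+1}-1+\kappa\bigr)\right)^{|S|}.
\]
The bracket equals $g$, which proves (\ref{goal}).
\done

\begin{theo}\label{JW}
Let $G$ be any graph with degrees at most $\Delta$. If $|Q|>R_\Delta$, then $D_G(Q)$ has a Jones--Wenzl idempotent.
\end{theo}

\pf Consider sequences $F_0,S_1,F_1,S_2,\ldots$ in which $F_0\subseteq E$ and $S_1\subseteq V$ are arbitrary, while
\begin{equation}\label{adm}
F_t\subseteq E(S_t),\qquad S_{t+1}\subseteq V(F_t)\qquad(t\ge1).
\end{equation}
For $k\ge1$ put
\[
X_k=\sum\pm\,h_{S_k}b_{F_{k-1}}\cdots h_{S_1}b_{F_0},\qquad
Y_k=\sum\pm\,b_{F_k}h_{S_k}\cdots h_{S_1}b_{F_0}.
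\]
The sums run over such sequences ending at $S_k$ and $F_k$ respectively. The sign is $-1$ raised to the total size of the sets. Both $X_k$ and $Y_k$ lie in $1+J$.

We show first that $h_iX_k=0$. Given a sequence, let $t$ be the largest index $t\ge1$ with $i\in V(F_t)$, or let $t=0$ if there is none. Add $i$ to $S_{t+1}$, or remove it if it is present. This preserves (\ref{adm}), since $i$ lies on no bond of any later $F$, and it preserves $t$. It is thus an involution which reverses the sign. The idempotent $h_i$ commutes with every factor to the left of $h_{S_{t+1}}$. So the two paired words become equal after multiplication by $h_i$, and they cancel.

In the same way $b_eY_k=0$ for each $e\in E$. Here we take the largest $t\ge1$ with $S_t\cap e\ne\emptyset$, or $t=0$ if there is none, and add or remove $e$ in $F_t$.

Now let
\[
\rho_1=\sum_{F_0\subseteq E}\ \sum_{\emptyset\ne S\subseteq V}(-1)^{|F_0|+|S|}(S,h_Sb_{F_0}),
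\qquad \rho_k=T^{k-1}\rho_1 .
\]
By (\ref{adm}), an empty $S_t$ forces all later sets to be empty. So $\rho_k$ collects exactly the terms of $X_k$ with $S_k\ne\emptyset$, each labelled by $S_k$. It follows that $X_{k+1}-Y_k$ is the image of $\rho_{k+1}$ under the linear map $(S,d)\mapsto d$. Likewise $Y_k-X_k$ is the image of $\rho_k$ under
\[
(S,d)\mapsto\Bigl(\prod_{e\in E(S)}(1-b_e)-1\Bigr)d .
\]
These are fixed maps between finite dimensional spaces. By Proposition~\ref{contract}, both differences decay geometrically in $k$. Hence $X_k$ and $Y_k$ have a common limit $f\in1+J$. This limit satisfies $h_if=b_ef=0$ for all $i\in V$ and $e\in E$, so $Jf=0$.
\done

\subsection{On confining the exceptional values of $Q$}

Combining Proposition~\ref{crit} with Theorem~\ref{JW}, we obtain the main result.

\begin{theo}\label{main}
Let $G$ be unsplitting and not a cycle, with $n$ nodes and maximum degree $\Delta$.

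\noindent i) Each of $Q=0,1,\ldots,2n-4$ is exceptional.

\noindent ii) Let $Q\in\C$ satisfy $|Q|>R_\Delta$, as it does if $|Q|\ge11.25\,\Delta$. Then $D_G(Q)$ is Morita equivalent to $\C\oplus P_{n-1}^H(Q)$, where $H=H_G$ is given by (C). It is semisimple if and only if $Q\notin\{0,1,\ldots,2n-4\}$.
\end{theo}

\noindent{\bf Remark.} If $G$ is not bipartite and is not the seven-node exception, the algebra in ii) is $\C\oplus P_{n-1}(Q)$. Its blocks and decomposition numbers at integer $Q$ are then those found in \cite{M96}, with one extra simple block.

\medskip
We turn to the values inside the disc.

\begin{pr}\label{alg}
For any graph, every exceptional value is an algebraic integer.
\end{pr}

\pf Let $Q$ be exceptional and not an integer. Then $P_n(Q)$ is semisimple, so every trace on it vanishes on nilpotent elements. Let ${\rm tr}(d)$ be $Q$ raised to the number of parts left after each $i$ is identified with $i'$. This is a trace, and ${\rm tr}(d^*c)=Q^{|d\vee c|}$, where $\vee$ is the join of set partitions.

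The algebra $D$ has a basis $\cal B$ of diagrams which is independent of $Q\ne0$ and closed under $*$. A non-zero $x$ in the radical of $D$ satisfies ${\rm tr}(d^*x)=0$ for all $d\in\cal B$. Hence
\[
\det\bigl(Q^{|d\vee c|}\bigr)_{d,c\in\cal B}=0 .
\]
Now $|d\vee c|\le|d|$, with equality only if $c$ refines $d$. So the diagonal term of this determinant has larger degree than any other term. The determinant is thus a monic polynomial in $Q$ with integer coefficients.
\done

To exhibit exceptional values we use the following observation. If $M$ is a $D$-module, then
\begin{equation}\label{test}
0\ne z\in JM\ \hbox{ and }\ Jz=0\quad\Longrightarrow\quad Q\hbox{ is exceptional}.
\end{equation}
For a Jones--Wenzl idempotent $f$ would give $z=fz\in fJM=0$.

We apply this to the standard $P_n$-modules $M_k$ belonging to the trivial representations of the symmetric groups \cite{M96}. The module $M_k$ has as basis the set partitions of $V$ with $k$ marked parts. Diagrams act by concatenation, and the result is zero if the number of marked parts drops.

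\begin{pr}\label{lap}
Let $G$ be connected, with $n\ge2$. Every eigenvalue of the signless Laplacian $(Lx)_i=\sum_{j:\,ij\in E}(x_i+x_j)$ is exceptional.
\end{pr}

\pf In $M_{n-1}$, let $v_i$ be the partition into singletons with only $i$ unmarked. For a bond $e$, let $w_e$ have the part $e$ and singletons otherwise, all marked. Then
\[
p_iv_j=Q\delta_{ij}v_i,\qquad b_ew_{e'}=\delta_{ee'}w_e .
\]
If $i\in e$, then $p_iw_e=v_i$ and $b_ev_i=w_e$. If $i\notin e$, both products vanish. In particular all the $v_i$ and $w_e$ lie in $JM_{n-1}$.

Suppose that $Lx=Qx$ with $x\ne0$, and put
\[
z=\sum_ix_iv_i-\sum_{ij\in E}(x_i+x_j)w_{ij}.
\]
Then $b_ez=0$ and $p_iz=(Qx-Lx)_i\,v_i=0$. Now apply (\ref{test}).
\done

\section{The cubic lattice: $G=A_l\times A_m$}

Let $l,m\ge2$ and $n=lm\ge6$. The layer $A_l\times A_m$ is unsplitting and bipartite. It is not a cycle, and its degrees are at most $4$. So $H$ is the alternating group, as was found in \cite{DM}. Let $\cal E$ be the set of non-integers which are exceptional for at least one of these layers.

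\begin{theo}\label{cubic}
i) For $|Q|\ge43$, the algebra $D_{A_l\times A_m}(Q)$ is Morita equivalent to $\C\oplus P^H_{lm-1}(Q)$. It is non-semisimple exactly when $Q$ is a positive integer with $Q\le2lm-4$.

\noindent ii) If $lm\ge23$, the non-negative integer exceptional values are exactly $0,1,\ldots,2lm-4$.

\noindent iii) The set $\cal E$ consists of irrational algebraic integers of modulus less than $43$. Its closure contains $[0,8]$, but $\cal E$ is not contained in $[0,8]$.
\end{theo}

\pf Parts i) and ii) follow from Theorem~\ref{main}, because $R_4<43$ and $2\cdot23-4=42$. The first assertion of iii) follows from i) and Proposition~\ref{alg}.

On a bipartite graph, changing signs on one sublattice turns the signless Laplacian into the ordinary Laplacian. Proposition~\ref{lap} therefore gives the exceptional values
\begin{equation}\label{beraha}
Q=4\sin^2\frac{\pi a}{2l}+4\sin^2\frac{\pi b}{2m},\qquad 0\le a<l,\quad 0\le b<m .
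\end{equation}
As $l$ and $m$ vary these are dense in $[0,8]$, and they remain so when the integers are removed. The appendix gives an element of $\cal E$ in $(-1,0)$.
\done

For example, $2+\sqrt2$ is exceptional for $A_4\times A_2$. So the rational values reported in \cite{DM} do not exhaust the list.

The bound $43$ also holds for periodic boundary conditions, since the degrees are still at most $4$. For the two-plane lattices, with layers $A_l\times A_2$, it improves to $32$.

\medskip
\noindent{\bf Remark.} A product of $d\ge2$ long chains has $\Delta=2d$. The analogue of (\ref{beraha}) has $d$ terms and gives non-integer exceptional values dense in $[0,2\Delta]$. The linear dependence on $\Delta$ in Theorem~\ref{main} is therefore of the right order, and $11.25$ cannot be replaced by any constant below $2$.

\section{Discussion}

The dimensions of the modules of $D_G(Q)$ grow faster than exponentially in $n$ \cite{DM}. One might conclude that nothing in three dimensions corresponds to the bound $Q\le4$ of the planar case. Theorem~\ref{main} shows that a bound does exist once the integers are set aside.

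The two kinds of exceptional value have different origins. The integers come from the corner $hDh$. With one hole available, the propagating lines can be rearranged so freely that this corner forgets the lattice, apart from the group $H$. All other exceptional values come from the failure of the one-dimensional module $D/J$ to split off. That failure is governed by the local operator $T$, and so by the coordination number.

We have not determined the exceptional set inside the disc. For the cubic lattice, the supremum of $|Q|$ over $\cal E$ lies between $8$ and $43$. We do not know its value, or whether $\cal E$ contains non-real numbers. The values $Q=2,3,4$ are exceptional by Theorem~\ref{main}, but they lie inside the disc, where our Morita equivalence is not asserted.

\section{Appendix}

\begin{pr}
The graph $A_3\times A_2$ has an exceptional value in $(-1,0)$.
\end{pr}

\pf Let $Q$ be a non-integer, and write $(Q)_k=Q(Q-1)\cdots(Q-k+1)$. The module $M_0$ has the set partitions of $V$ as a basis. It carries the symmetric form $\Gamma_{\pi\sigma}=Q^{|\pi\vee\sigma|}$, for which the generators are self-adjoint. Since $\Gamma_{\pi\sigma}=\sum_{\tau\ge\pi\vee\sigma}(Q)_{|\tau|}$, M\"obius inversion shows that $\Gamma$ is invertible, with
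\begin{equation}\label{inv}
(\Gamma^{-1})_{\pi\sigma}=\sum_{\tau\le\pi\wedge\sigma}\frac{\mu(\tau,\pi)\,\mu(\tau,\sigma)}{(Q)_{|\tau|}} .
\end{equation}
Here $\mu(\tau,\pi)$ has a factor $(-1)^{t-1}(t-1)!$ for each part of $\pi$ which splits into $t$ parts of $\tau$.

The subspace $JM_0$ is spanned by the partitions which have a singleton or a part containing a bond. Let $\cal F$ be the set of the remaining partitions. Suppose that the ${\cal F}\times{\cal F}$ submatrix of $\Gamma^{-1}$ is singular. Then there is a non-zero vector $y$, supported on $\cal F$, such that $z=\Gamma^{-1}y$ vanishes on $\cal F$. This $z$ lies in $JM_0$ and is orthogonal to $JM_0$. Self-adjointness and non-degeneracy give $Jz=0$, so $Q$ is exceptional by (\ref{test}).

Label the rows of $A_3\times A_2$ by $1,2,3$ and $4,5,6$, with rungs $14$, $25$, $36$. Then $\cal F$ has three elements:
\[
(135)(246),\qquad(16)(24)(35),\qquad(15)(26)(34).
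\]
Let $\phi$ be the linear map on polynomials with $\phi(s^j)=(Q)_6/(Q)_{6-j}$. By (\ref{inv}), $(Q)_6$ times the submatrix is
\[
\begin{pmatrix}u&-v&-v\\-v&w&1\\-v&1&w\end{pmatrix},
\]
where
\begin{align*}
u&=\phi\bigl((4+3s+s^2)^2\bigr)=Q^4-8Q^3+16Q^2-Q-4,\\
v&=\phi\bigl((2+s)^2\bigr)=(Q-1)(Q-4),\\
w&=\phi\bigl((1+s)^3\bigr)=Q^3-9Q^2+23Q-14 .
\end{align*}
Its determinant is $(w-1)\bigl(u(w+1)-2v^2\bigr)$. The second factor equals $20$ at $Q=0$ and $-1212$ at $Q=-1$, so it has a zero in $(-1,0)$.
\done

\end{document}
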